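# The Scout–Pool–Collect Strategy for Rendezvous of Many Players on Discrete Locations

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the rendezvous problem on discrete locations, players who share no labeling of $n$ locations must get to the same location as quickly as possible. The problem has been studied extensively for two players. We consider $k$ players who pool their information and stay together once they meet. We prove that, as $n\to\infty$ and then $k\to\infty$, the least expected time for all of them to meet is

$$(1+o(1))\;n\,\frac{\ln\ln\ln k}{\ln k\,\ln\ln k}.$$

Gathering a large crowd is therefore faster than bringing two players together. The bound is attained by a symmetric strategy, which we call *Scout–Pool–Collect* (SPC). The matching lower bound holds even if the players are assigned different roles in advance, so symmetry has no cost to first order. If players may separate after meeting, the optimal time is $\Theta(n/k)$.

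## 1. Introduction

Several people have agreed to meet at a café in an unfamiliar city, but have not said which one. There are $n$ cafés, and they cannot be ordered in any way that everyone would recognize. In each period, every person visits one café and sees who else is there. How long must it take until everyone is together?

For two players, this is the problem of Anderson and Weber (1990), and the answer is proportional to $n$. Rendezvous of more than two players is among the open directions collected by Alpern (2002, 2013). On discrete locations, it is not even clear whether additional players help. They make encounters more frequent, but there are also more people to be found. The question is especially delicate under the *sticky* rule, which requires players who have met to move together afterward. Each encounter then removes a searcher, and the process must end with two groups looking for each other.

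**Our contribution.** We determine the asymptotic value of the sticky problem with many players, including the leading constant. Let

$$\tau_k=\frac{\ln\ln\ln k}{\ln k\,\ln\ln k}.$$

We give a strategy, common to all players, whose expected meeting time is $(1+o(1))\tau_k n$. We also show that, for every fixed $\epsilon>0$, every strategy profile has vanishing probability of finishing within $(1-\epsilon)\tau_k n$ periods. Without the sticky rule, we show that the value is $\Theta(n/k)$. In all these statements, $n$ tends to infinity before $k$ does. We do not determine the value for any fixed $k$.

**Background.** If all groups move uniformly at random, the expected time is about $2n$ for large $k$. If one designated player waits while the others tour the locations, $n$ periods suffice. Neither bound improves with $k$. A union bound gives a lower bound of order $n/k$. To our knowledge, the dependence on $k$ within this range was not known.

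**Structure of SPC.** A few players wait while the others search at random. A searcher who finds a location empty learns that no waiting player is there. A single searcher learns very little before being absorbed into another group, but the population makes about $2n\ln k$ such observations in a negligible amount of time. SPC then lets random encounters concentrate these observations. Once a group has ruled out enough locations, it finds other groups faster, inherits their observations, and speeds up further.

**Optimality.** The lower bound shows that both stages are necessary. Exploring new locations forces encounters, and this limits the total amount of exploration. An exponential potential then limits how fast the results of that exploration can accumulate in one group.

**Organization of the paper.** Section 2 reviews earlier work and Section 3 gives the model. Section 4 presents SPC and the main result. Section 5 discusses the lower bound and the cost of the sticky rule, and Section 6 concludes. All proofs are in the Appendix.

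## 2. Related literature

Table 1 compares our results with the two-player benchmarks.

| Players | Strategies | Value divided by $n$, for large $n$ | Source |
|---|---|---|---|
| $2$ | Asymmetric | $1/2$ | Anderson and Weber (1990) |
| $2$ | Symmetric | Between $0.638$ and $0.829$ | Dani et al. (2016); Anderson and Weber (1990) |
| $k$, sticky | Either | $(1+o(1))\tau_k$ | Theorem 1 |
| $k$, free to separate | Either | $\Theta(1/k)$ | Theorem 2 |

*Table 1. Rendezvous on $n$ discrete locations.*

### 2.1 Rendezvous search

1. **Two players on discrete locations.** Anderson and Weber (1990) showed that if roles can be assigned, it is optimal for one player to wait while the other tours. Their symmetric strategy chooses these roles at random in successive rounds. Weber (2012) proved it optimal for three locations, and Dani et al. (2016) gave a lower bound for large $n$. SPC also uses randomly chosen waiting and touring roles.

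2. **Several players on the line.** Lim and Alpern (1996) and Lim, Alpern and Beck (1997) studied more than two players on the line. The former paper also considers the sticky rule. On the line, the main obstacle is travel distance. In our setting every location can be reached in one period, and the only obstacle is lack of information.

### 2.2 Coalescent processes

1. **Kingman (1982).** For large $n$, groups that move at random merge according to Kingman's coalescent. We use its description in terms of exponential variables, stated as Fact 1 in the Appendix. The figure $2\ln k$ above corresponds to the familiar total branch length of this process.

2. **Coagulation equations.** Our potential function is modeled on the generating function that solves Smoluchowski's equation with a constant kernel; see Aldous (1999). The difficulty here is that the players control the merger rates and can raise them by learning.

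## 3. Model

**Operational details.** There are $n$ locations and $k$ players. Player $i$ has a private labeling $\pi_i$, which is a bijection from $\{1,\dots,n\}$ to the locations. The labelings are independent and uniformly distributed. In each period, a player selects a label and goes to the corresponding location. Let $T$ be the first period in which all players are at one location.

**Informational assumptions.** Everyone knows $n$ and $k$. Locations have no distinguishing features and cannot be marked. Players at the same location may exchange everything they know. They can also translate between their labelings, so players $i$ and $j$ learn $\pi_i^{-1}\pi_j$ when they meet. Nothing else is observed.

**The sticky rule.** Unless stated otherwise, players who meet form a *group*, which moves as a unit from then on. Initially each player is a group. Groups that meet merge.

**Example 1.** *Suppose that a player is known to have stayed at one location throughout. Two other groups meet, each having tried $n/2$ random locations without finding her. After comparing notes, they have only about $n/e$ candidates left. They now search as a single unit, but each of their visits is about $e$ times as likely to find her as an uninformed visit.*

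**Players' strategies.** A strategy selects labels as a function of the available information and of private random draws. A profile is *symmetric* if all players use the same strategy with independent draws. An *asymmetric* profile may use different strategies and shared randomness.

**Definition 1 (Rendezvous values).** Let $R^{\rm sym}(n,k)$ and $R^{\rm asym}(n,k)$ be the infima of $\mathrm E[T]$ over symmetric and asymmetric profiles, respectively. Define

$$\overline\rho(k)=\limsup_{n\to\infty}\frac{R^{\rm sym}(n,k)}{n},\qquad \underline\rho(k)=\liminf_{n\to\infty}\frac{R^{\rm asym}(n,k)}{n}.$$

Clearly $\underline\rho(k)\le\overline\rho(k)$. Throughout, we write

$$\Lambda=\ln k,\qquad A=\ln\Lambda,\qquad \tau_k=\frac{\ln A}{\Lambda A}.$$

## 4. The Scout–Pool–Collect strategy (SPC)

SPC has an accuracy parameter $\gamma\in(0,1/10)$ and is defined for large $k$. Set

$$g_0=\Lambda^{12},\qquad t_1=4\Lambda/g_0,\qquad t_2=(1+9\gamma)\tau_k,\qquad t_3=A^{-\gamma/2}\tau_k .$$

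> **Strategy 1: Scout–Pool–Collect.**
>
> Each player draws a uniform *ticket* in $[0,1]$. She becomes a *host* with probability $g_0/k$, and a *scout* otherwise. A host's *home* is the location with her label $1$.
>
> **Phase 1: Scout ($\lceil t_1n\rceil$ periods).** A group containing a host stays at her home. Each scout draws an independent uniform label for every period. A group of scouts follows the draws of its member with the smallest ticket.
>
> Afterward, the *load* $L$ of a group is $1/n$ times the number of its members' draws that were followed in Phase 1. Its *candidate set* $U$ contains all locations except those that a member visited in Phase 1 without finding a host. Its home is that of its host with the smallest ticket, or an arbitrary location if it has no host.
>
> **Phase 2: Pool ($\lceil t_2n\rceil$ periods).** Every group moves to a uniformly random location in each period.
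>
> **Phase 3: Collect ($\lceil t_3n\rceil$ periods).** At the start, each group with $L\ge(1+\gamma)\ln A$ becomes a *collector* with probability $\Lambda^{-\gamma/2}$. In each period, a group containing a collector moves to a uniform element of its current candidate set. All other groups stay at home.
>
> **Phase 4: Finish ($\lceil8\Lambda A\rceil$ rounds of $\lceil2n/\Lambda^3\rceil$ periods).** Call a group *informed* if $L\ge3A$. In each round, each informed group tours its candidate set with probability $1/\Lambda$, taking along those it finds. All other groups stay at home. If touring groups meet, they continue one of the tours.
>
> **Phase 5: Fallback.** Every group moves uniformly at random until all players have met.

**Remark 1.** When groups merge, their loads add and their candidate sets intersect. A host is at home throughout Phase 1, so every home belongs to every candidate set.

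### 4.1 The main ideas behind SPC

The calculations in this subsection are informal. Time is measured in units of $n$ periods.

**Failure of random search.** Under random movement, $j$ groups become $j-1$ groups in time about $1/\binom j2$. Almost all of the time is spent on the last few mergers, which take just as long however many players there were at the start.

**Approach 1: Record the empty locations.** While there are $j$ moving groups, they jointly generate a load of about $j/\binom j2=2/(j-1)$. Summing over $j$ gives about $2\Lambda$, almost all of it generated while $j$ is large. Phase 1 thus produces a total load of about $2\Lambda$ almost instantly. A group of load $L$ has about $ne^{-L}$ candidates. The total load is ample, but it is spread thinly over the hosts.

**Approach 2: Send out a collector.** A collector of load $L$ visits each home at rate $e^L$. Its load grows according to $dL/dt\approx2\Lambda e^L$, so it finishes in time about

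$$e^{-L}/(2\Lambda). \tag{1}$$

Starting from $L=0$, this already gives a time of order $1/\ln k$.

**SPC's approach.** It is better to let chance select a collector with a head start. After random movement for time $t$, there are about $2/t$ groups, whose loads are approximately exponential with mean $\Lambda t$. For $t=\Lambda^{-1+o(1)}$, the largest load is about $\Lambda tA$. At $t=(1+\epsilon)\tau_k$ this equals $(1+\epsilon)\ln A$, which makes (1) negligible compared with $\tau_k$.

### 4.2 Main result

**Theorem 1.** *As $k\to\infty$,*

$$\underline\rho(k)=(1+o(1))\,\tau_k\qquad\text{and}\qquad\overline\rho(k)=(1+o(1))\,\tau_k .$$

The upper bound follows from the next proposition by taking $\gamma$ small. The lower bound follows from Proposition 2 below.

**Proposition 1.** *For every $\gamma\in(0,1/10)$ and every sufficiently large $k$, SPC satisfies*

$$\limsup_{n\to\infty}\mathrm E[T]/n\le(1+10\gamma)\tau_k .$$

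## 5. Optimality

### 5.1 A lower bound for all strategies

**Proposition 2.** *For every $\epsilon>0$,*

$$\lim_{k\to\infty}\ \limsup_{n\to\infty}\ \sup\ \mathrm P\big(T\le(1-\epsilon)\tau_kn\big)=0,$$

*where the supremum is over all asymmetric profiles obeying the sticky rule.*

A general strategy need not have hosts or phases. We therefore give each group a weight $L$ such that it has not yet visited at least about $ne^{-L}$ locations. The proof has three steps.

1. Two groups of weights $L$ and $L'$ meet in a given period with probability at most about $e^{\max(L,L')}/n$.
2. A group of small weight that tries a new location meets any given other group with probability at least about $1/n$. This limits the total exploration by such groups to about $2\Lambda$.
3. The sum of $e^{\theta L}-1$ over the groups grows no faster than the solution of $y'=y^2/2$ with $y(0)=2\theta\Lambda$, up to small errors. This solution stays finite until time $1/(\theta\Lambda)$. Taking $\theta\approx A/\ln A$ shows that no weight reaches about $\ln A$ before time about $\tau_k$.

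### 5.2 Sticky vs. free rendezvous

Define $\underline\rho_{\rm free}(k)$ and $\overline\rho_{\rm free}(k)$ as in Definition 1, but allow players to separate after meeting.

**Theorem 2.** *For all sufficiently large $k$,*

$$\frac1{2(k-1)}\le\underline\rho_{\rm free}(k)\le\overline\rho_{\rm free}(k)\le\frac{103}{k}.$$

The sticky rule therefore multiplies the optimal time by $\Theta(k\tau_k)$. Free players can copy their information and divide the remaining search among themselves. Sticky players can combine information only by giving up a searcher.

## 6. Discussion and Conclusion

We have determined the first-order value of sticky rendezvous with many players, and shown that a symmetric strategy attains it. This contrasts with the two-player problem, in which symmetry costs a constant factor.

The result has several limitations. The convergence in $k$ is extremely slow, so SPC is not a practical recommendation for small parties. SPC also depends on players being able to compare their labelings, and we make no claim about the model in which they cannot. Our results leave open the leading constant in Theorem 2, the regime in which $k$ is comparable to $n$, and the symmetric value for fixed $k$.

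## Appendix: Proofs

Throughout, $\gamma\in(0,1/10)$ is fixed, $k$ is sufficiently large in terms of $\gamma$, and $n$ is sufficiently large in terms of both. Constants in $O(\cdot)$ may depend on $\gamma$, and constants in $O_k(\cdot)$ may also depend on $k$. We write $o_n(1)$ for a quantity that vanishes as $n\to\infty$ with $k$ fixed.

### A. Proof of Proposition 1

We use the following description of Kingman's coalescent.

**Fact 1 (Kingman, 1982).** *Start with finitely many singleton blocks, and let each pair of blocks merge at rate $1$. The partition at time $t>0$ can be generated as follows. Let $S_j=\sum_{i>j}Z_i$, where the $Z_i$ are independent exponentials of rate $\binom i2$, and let $b=\min\{j\ge1:S_j\le t\}$. Draw independent standard exponentials $E_1,\dots,E_b$. Assign each object independently to class $i$ with probability $p_i=E_i/\sum_{l\le b}E_l$. The blocks are the nonempty classes.*

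Call an event *likely* if it fails with probability $O(\Lambda^{-2})+o_n(1)$. We analyze each phase conditionally on the likely events of the earlier phases.

**Phase 1.** Let $g$ be the number of hosts. It is likely that $g_0/2\le g\le2g_0$ and that the homes are distinct. Let $w_h$ be the load of host $h$'s group at the end of the phase, and let $W=\sum_hw_h$. We claim it is likely that every scout has joined a host, and that

$$|W-2\Lambda|<\gamma\Lambda,\qquad \|w\|_2<\Lambda^{-3}. \tag{2}$$

In each period, a moving group meets any given other group with probability $1/n$. More than one pair meets with probability $O_k(n^{-2})$. Hence the sequence of mergers and their times, divided by $n$, converge in distribution to those of a continuous-time chain. In this chain, every pair of moving groups merges at rate $1$, and every moving group joins each host at rate $1$. It suffices to prove the claim for this chain.

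A scout remains unattached at time $t_1$ with probability $e^{-gt_1}\le k^{-2}$. It is thus likely that all scouts have joined hosts.

Let $m(t)$ be the number of moving groups. The chain leaves $m$ at rate $\binom m2+mg$. Hence $\int_0^\infty m(t)\,dt$ is a sum of independent exponentials with means $2/(m-1+2g)$, for $1\le m\le k-g$. Its mean is $2\Lambda-O(A)$ and its variance is $O(1/g)$. It equals $W$ when all scouts have joined hosts by time $t_1$. Chebyshev's inequality gives the first part of (2).

Let $N_h(t)$ be the number of groups moving at time $t$ that eventually join host $h$ in the chain. Two moving groups end at the same host with probability at most $1/(2g+1)+1/g\le2/g$. Thus

$$
\mathrm E\|w\|_2\overset{(a)}{\le}\int_0^{t_1}\mathrm E\|N(t)\|_2\,dt
\overset{(b)}{\le}\int_0^{t_1}\mathrm E\sqrt{m(t)+2m(t)^2/g}\;dt
\overset{(c)}{\le}\sqrt{3\Lambda t_1}+3\Lambda\sqrt{2/g}=O(\Lambda^{-5}).
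$$

Here, (a) uses $w_h\le\int_0^{t_1}N_h(t)\,dt$ and Minkowski's inequality. Step (b) is Jensen's inequality, conditional on the state at time $t$. Step (c) uses the Cauchy–Schwarz inequality and $\mathrm E\int m\le3\Lambda$. Markov's inequality gives the second part of (2).

We next bound the candidate sets. The draws of scout $i$ that are followed form an initial segment of her sequence, of some length $d_i\le n$. Fix a set of scouts and a vector $(d_i)$. The number of locations missed by these segments has mean at most $n\exp(-\sum_id_i/n)$, and changing one draw changes it by at most one. Apply the bounded differences inequality (McDiarmid, 1989), with a union bound over the at most $(n+1)^k$ choices. With probability $1-o_n(1)$, every group that can later be formed satisfies $|U|\le n(e^{-L}+o_n(1))$. The at most $k$ homes are absorbed in the error term. Since $L\le W\le3\Lambda$, we obtain

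$$|U|\le2ne^{-L}. \tag{3}$$

**Phase 2.** As $n\to\infty$, the partition of the hosts converges to that of Fact 1 with $t=t_2$. The variable $S_j$ has mean $2/j$ and fourth central moment $O(j^{-6})$. Since $1/t_2\ge\Lambda$, it is likely that

$$(1-\gamma)\frac2{t_2}\le b\le(1+\gamma)\frac2{t_2}.$$

By Chernoff bounds, the following are also likely:

- $\sum_iE_i\le(1+\gamma)b$;
- at least $b/3$ of the $E_i$ exceed $1$;
- at least $\Lambda^\gamma/2$ of the $E_i$ exceed $(1-\gamma)A$.

For the last statement, the count is binomial with mean $b\Lambda^{\gamma-1}\ge\Lambda^\gamma$.

Given $(p_i)$, the load $L_i$ of class $i$ has mean $Wp_i$, and the variances of these loads sum to at most $\|w\|_2^2$. By Chebyshev's inequality, it is likely that $|L_i-Wp_i|<1/\Lambda$ for all $i$. Put $s=\Lambda t_2=(1+9\gamma)(\ln A)/A$. Then

$$L_i\ge(1-3\gamma)\,sE_i-1/\Lambda\qquad\text{for all }i.$$

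Call a group at the end of Phase 2 *sizable* if its load is at least $s/2$. There are at least $b/3\ge0.6/t_2$ sizable groups. Since $(1-3\gamma)(1-\gamma)(1+9\gamma)>1+\gamma$, at least $\Lambda^\gamma/2$ groups are eligible to become collectors. At most $W/\ln A\le\Lambda$ groups are eligible. It is therefore likely that the number of collectors lies between $1$ and $2\Lambda^{1-\gamma/2}$.

**Phase 3.** We show it is likely that some group is informed by the end of this phase. Until one is, the collectors have total load at most $6A\Lambda^{1-\gamma/2}$. They then contain at most $12A\Lambda^{1-\gamma/2}/s\le0.1/t_2$ sizable groups. At least $1/(2t_2)$ sizable groups thus remain at their distinct homes.

Follow one collector. After it absorbs $j$ sizable groups, its load is at least $(1+\gamma)\ln A+js/2$. By (3) and Remark 1, it finds another in each period with conditional probability at least $\lambda_j/n$, where

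$$\lambda_j=A^{1+\gamma}e^{js/2}/(4t_2).$$

After $\lceil6A/s\rceil$ such steps it is informed. So the time until some group is informed, divided by $n$, is stochastically at most $S+o_n(1)$, where $S$ is a sum of independent exponentials with rates $\lambda_j$. We have

$$\mathrm E\,e^{\lambda_0S/2}\le\prod_{j\ge0}\Big(1-\tfrac12e^{-js/2}\Big)^{-1}\le\exp\Big(\sum_{j\ge0}e^{-js/2}\Big)\le e^{3/s}\le e^{3A}.$$

Also $\lambda_0t_3/2\ge A^{1+\gamma/2}/16$. Hence $\mathrm P(S\ge t_3)\le\exp(3A-A^{1+\gamma/2}/16)\le\Lambda^{-2}$.

**Phases 4 and 5.** The number of informed groups stays between $1$ and $W/(3A)\le\Lambda$. In each round, exactly one of them tours with probability at least $1/(4\Lambda)$. By (3), it completes its tour within the round, and by Remark 1 it finds every other group. All rounds fail with probability at most $e^{-2A}=\Lambda^{-2}$.

From any state, Phase 5 takes expected time at most $(1+o_n(1))\,n\sum_{j\ge2}\binom j2^{-1}=(2+o_n(1))n$. We conclude that

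$$\limsup_{n\to\infty}\frac{\mathrm E[T]}n\le t_1+t_2+t_3+O(A/\Lambda^2)\le(1+10\gamma)\tau_k.\qquad\square$$

### B. Proof of Proposition 2

By conditioning on all random draws, we may assume that the strategies are deterministic. The only randomness is then in the labelings. All estimates below are uniform over strategies.

#### B.1 Sites and weights

Express the labels of a group in the labeling of its lowest-numbered member. A *site* of a group $G$ is a label that some member of $G$ has visited. Let $u_G$ be the fraction of labels that are not sites of $G$. A move to such a label is *fresh*.

The *age* of a site is the number of periods in which some member of $G$ was there. A site is *heavy* if its age is at least $n^{3/4}$, and *light* otherwise. We regard the target of a fresh move as a light site of age zero. When groups merge, their sites at a common location are identified.

A heavy site is *new* if it does not arise from a previously heavy site. Each new heavy site accounts for at least $n^{3/4}$ player-periods, and no player-period is counted twice. At most $kn^{1/4}$ heavy sites are therefore created in the first $n$ periods.

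Each group has a *weight* $L_G$, initially zero. A fresh move increases it by $(1+\gamma)e^{L_G}/n$. When groups merge, their weights are added after these increases. Put $L^*=(1-\gamma)\ln A$.

A period is *exceptional* if one of the following occurs.

1. More than one pair of groups meets.
2. Exactly one pair $G,G'$ meets, and $u_{G\cup G'}<(1-\frac{\gamma}{3k})u_Gu_{G'}$. Here $u_G$ and $u_{G'}$ include the moves of this period.
3. Neither of the above occurs, but at the end of the period two heavy sites are at the same location.

Call a time $t<n$ *regular* if no period up to $t$ was exceptional and all weights are at most $L^*$. Let $\mathcal H_t$ consist of the information of all groups at time $t$, together with which periods were exceptional.

As long as neither event 1 nor event 2 has occurred, and the weights were at most $L^*$ before the latest period, we have

$$u_G\ge\Big(1-\frac\gamma{3k}\Big)^{|G|-1}e^{-L_G}\ge\Big(1-\frac\gamma3\Big)e^{-L_G}. \tag{4}$$

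This follows by induction. A fresh move multiplies $u_G$ by $1-1/(nu_G)$, which is at least $\exp(-(1+\gamma)e^{L_G}/n)$ for large $n$. A merger preserves the first inequality because event 2 does not occur.

**Lemma 1.** *Let $t$ be regular. Conditionally on $\mathcal H_t$, the following hold for period $t+1$.*

1. *Groups $G$ and $G'$ meet with probability at most $(1+\gamma)e^{\max(L_G,L_{G'})}/n$.*
2. *If $L_G\le\gamma$ and $G$ makes a fresh move, they meet with probability at least $(1-2\gamma)/n$.*
3. *More than one pair meets with probability $O_k(n^{-2})$.*

*Moreover, the probability that some regular time is followed by an exceptional period is $o_n(1)$.*

*Proof.* The record $\mathcal H_t$ fixes the relative labelings within each group, leaving one bijection per group undetermined. Call two sites of different groups *adjacent* if they were occupied in a common period, or if both are heavy. The bijections are consistent with $\mathcal H_t$ exactly when adjacent sites are at different locations. Indeed, all coincidences within a group are determined by its relative labelings, so under this condition a replay of the strategies reproduces the record.

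The conditional distribution is therefore uniform over such bijections. The labels chosen for period $t+1$ are determined by $\mathcal H_t$, and we include them among the sites. Every placement of the sites extends to the same number of bijections, so the placement of the sites is also uniform subject to these constraints.

A light site is adjacent to at most $kn^{3/4}$ sites. Given the locations of all other sites, a light site of $G$ is thus uniform on at least $nu_G-kn^{3/4}$ locations. By (4), it is at any specified location with probability at most

$$(1+\gamma)e^{L_G}/n. \tag{5}$$

Two heavy sites never coincide, so this proves statement 1.

If more than one pair meets, there are distinct light targets $z,z'$ and targets $y,y'\notin\{z,z'\}$ such that $z$ coincides with $y$ and $z'$ with $y'$. Applying (5) twice proves statement 3.

For statement 2, the fresh target of $G$ is adjacent to no site. Given the other sites, it is uniform over the locations that $G$ has not visited. It suffices to show that the target of $G'$ lies at an old site of $G$ with probability at most $2\gamma$. By (4), $G$ has at most $4\gamma n/3$ old sites. By (5), the light ones contribute at most $\frac43\gamma(1+\gamma)e^\gamma<1.7\gamma$. Each of the at most $kn^{1/4}$ heavy ones contributes $O_k(1/n)$ if the target of $G'$ is light, and zero otherwise. This proves statement 2.

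It remains to bound the exceptional events. By statement 3, event 1 has total probability $O_k(1/n)$.

For event 2, condition on the locations of all sites except the light sites of $G$. These are placed by a uniform injection into the locations not used by the heavy sites of $G$, subject to each avoiding at most $kn^{3/4}$ further locations. An unconstrained injection satisfies these further conditions with probability at least

$$\big(1-kn^{3/4}/(nu_G)\big)^n=e^{-O_k(n^{3/4})}.$$

Under the unconstrained injection, the number of locations used by neither group is hypergeometric with mean $n(u_Gu_{G'}+o_n(1))$. By Hoeffding's inequality for sampling without replacement, it falls below $(1-\frac\gamma{3k})nu_Gu_{G'}$ with probability at most $e^{-cn}$, where $c=c(k,\gamma)>0$. The ratio of these two probabilities is exponentially small. A union bound over pairs and periods gives $o_n(1)$.

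For event 3, condition on $\mathcal H_t$ and on everything the players learn in period $t+1$, with events 1 and 2 not occurring. The distribution is again uniform, subject to the constraints from common periods and from previously heavy sites. A coincidence must involve a new heavy site. Such a site arises from at most two light sites, so its age is at most $2n^{3/4}+1$. By (4) and the argument for (5), it coincides with a given heavy site with probability $O_k(1/n)$. Summing over all new heavy sites gives $(kn^{1/4})^2\,O_k(1/n)=o_n(1)$. $\square$

#### B.2 The total amount of exploration

Call a group *low* if its weight is at most $\gamma$, and *high* otherwise. Let $m_t$ be the number of low groups that make a fresh move in period $t+1$. Let $X$ be the sum of $m_t/n$ over all regular times at which there are at least two groups.

**Lemma 2.** *We have $\mathrm E[X]\le3\Lambda$ and $\mathrm P\big(X>2(1+5\gamma)\Lambda\big)=O(\Lambda^{-2})$.*

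*Proof.* Suppose that there are $j\ge2$ groups at a regular time $t$. At least $m_t(j-1)/2$ pairs contain a low group making a fresh move. By statements 2 and 3 of Lemma 1, some meeting occurs with conditional probability at least $r_jm_t/n$, where $r_j=(1-3\gamma)(j-1)/2$.

Conditionally on the past, the contribution to $X$ while there are $j$ groups is therefore stochastically at most $k/n$ plus an exponential of rate $r_j$. It follows that $X$ is stochastically at most $k^2/n$ plus a sum of independent exponentials with rates $r_2,\dots,r_k$. This sum has mean at most $2(\Lambda+1)/(1-3\gamma)$ and variance $O(1)$. Since $1/(1-3\gamma)<1+5\gamma$, both claims follow. $\square$

#### B.3 The potential

Define

$$\theta=\frac{(1+\gamma)A}{L^*},\qquad \kappa=\frac{1+3\gamma}2,\qquad y_0=2(1+12\gamma)\theta\Lambda,\qquad \tau=\frac{1-\gamma}{\kappa y_0},\qquad N=\lfloor\tau n\rfloor .$$

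Then $\tau\theta\Lambda\le1$, and

$$\frac{\tau}{\tau_k}=\frac{(1-\gamma)^2}{(1+\gamma)(1+3\gamma)(1+12\gamma)}.$$

This ratio tends to $1$ as $\gamma\to0$. It therefore suffices to show that $\mathrm P(T\le N)$ vanishes as $n\to\infty$ and then $k\to\infty$.

For $t\le N$, let $\theta_t=\theta\,(1+\gamma(1-t/N))$, and define

$$\varphi_G=e^{\theta_tL_G}-1,\qquad \Phi_t=\sum_G\varphi_G,\qquad \Psi_t=\sum_{G\text{ low}}\varphi_G .$$

We update these quantities in two steps in each period. First we apply the fresh moves and the change in $\theta_t$. Then we apply the merger, if there is one. In an exceptional period we omit the second step.

Let $\sigma$ be the first time at which one of the following holds:

- $t=N$;
- only one group remains;
- an exceptional period has occurred;
- $\Psi_t>6\theta\Lambda/\gamma$;
- $\Phi_t>A^{\gamma/2}\theta\Lambda$.

A weight above $L^*$ would give $\Phi_t\ge\Lambda^{1+\gamma}-1>A^{\gamma/2}\theta\Lambda$. Hence every time $t<\sigma$ is regular.

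**The first step.** Let $t<\sigma$, and let $\eta_G$ be the increase in $L_G$ due to its move. The first step changes $\varphi_G$ by at most

$$e^{\theta_tL_G}\Big(\theta_t\eta_G-\frac{\gamma\theta L_G}{\tau n}\Big)+O_k(n^{-2}).$$

Suppose that $G$ is low. Then $\theta_t\eta_G\le(1+4\gamma)\theta/n$. Write $e^{\theta_tL_G}=1+\varphi_G$ and use $\varphi_G\le\theta_tL_Ge^{\theta_tL_G}$. This gives

$$\varphi_G\,\theta_t\eta_G\le\frac{3\theta^2L_Ge^{\theta_tL_G}}{n}\le\frac{\gamma\theta L_Ge^{\theta_tL_G}}{\tau n},$$

because $3\theta\tau\le3/\Lambda\le\gamma$. The change is thus at most

$$\frac{(1+4\gamma)\theta}{n}\,\mathbf 1\{G\text{ makes a fresh move}\}+O_k(n^{-2}). \tag{6}$$

Suppose that $G$ is high. Then $\theta_t\eta_G\le2\theta A/n\le\gamma^2\theta/(2\tau n)$, so the change is at most

$$-\frac{\gamma^2\theta}{2\tau n}\,\varphi_G+O_k(n^{-2}). \tag{7}$$

**The second step.** Let $\varphi^+_G=\varphi_G+O_k(1/n)$ denote the value after the first step. A merger of $G$ and $G'$ increases $\Phi$ by $\varphi^+_G\varphi^+_{G'}$. Let $D_t$ be this increase if period $t+1$ is not exceptional and two groups that were low at time $t$ merge. Otherwise let $D_t=0$. Lemma 1 and $(1+\gamma)e^\gamma\le1+3\gamma$ give

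$$0\le D_t\le e^{3\gamma\theta},\qquad \mathrm E[D_t\mid\mathcal H_t]\le\frac{\kappa\Psi_t^2}{n}+O_k(n^{-2}). \tag{8}$$

**Control of the low groups.** Let $M_t=\sum_{r<\min(t,\sigma)}\big(D_r-\mathrm E[D_r\mid\mathcal H_r]\big)$. A merger involving a high group cannot increase $\Psi$. By (6) and (8), for $t\le\sigma$,

$$\Psi_t\le(1+4\gamma)\theta X+M_t+\frac\kappa n\sum_{r<t}\Psi_r^2+o_n(1). \tag{9}$$

The process $M_t$ is a martingale, and

$$\mathrm P\Big(\max_tM_t>\gamma\theta\Lambda\Big)\overset{(a)}{\le}\frac{\mathrm E[M_\sigma^2]}{(\gamma\theta\Lambda)^2}\overset{(b)}{\le}\frac{e^{3\gamma\theta}\big(\kappa\tau(6\theta\Lambda/\gamma)^2+o_n(1)\big)}{(\gamma\theta\Lambda)^2}\overset{(c)}{\le}\frac{36\,e^{3\gamma\theta}}{\gamma^4\theta\Lambda}.$$

Here, (a) is Doob's inequality, (b) uses (8) and the definition of $\sigma$, and (c) uses $\tau\theta\Lambda\le1$ and $\kappa<1$. The last expression vanishes as $k\to\infty$, since $\theta=o(A)$ and hence $e^{3\gamma\theta}=\Lambda^{o(1)}$.

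Outside this event and the event in Lemma 2, inequality (9) gives

$$\Psi_t\le y_0+\frac{\kappa}{n}\sum_{r<t}\Psi_r^2\qquad\text{for all }t\le\sigma.$$

The increasing function $y(x)=y_0/(1-\kappa y_0x)$ satisfies $y(x)=y_0+\kappa\int_0^xy^2$. By induction on $t$,

$$\Psi_t\le y(t/n)\le y(\tau)=y_0/\gamma<6\theta\Lambda/\gamma .$$

Thus $\Psi_\sigma$ exceeds its threshold with vanishing probability.

**Control of all groups.** By Lemma 1, mergers involving a high group increase $\Phi$ in conditional expectation by at most

$$\frac{2e^{L^*}}{n}\,\Phi_t(\Phi_t-\Psi_t)+O_k(n^{-2}).$$

For $t<\sigma$ we have

$$2e^{L^*}\Phi_t\le2A^{1-\gamma/2}\theta\Lambda\le\frac{\gamma^2\theta}{2\tau},$$

because $\Lambda\tau\le(\ln A)/A$ and $k$ is large. This increase is therefore canceled by the decrease (7). Summing the remaining terms (6) and (8), and using Lemma 2, we get

$$\mathrm E[\Phi_\sigma]\le(1+4\gamma)\theta\,\mathrm E[X]+\kappa\tau(6\theta\Lambda/\gamma)^2+o_n(1)\le(5+36\gamma^{-2})\,\theta\Lambda .$$

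By Markov's inequality, $\Phi_\sigma$ exceeds its threshold with probability $O(A^{-\gamma/2})$.

**Conclusion.** By Lemma 1 and the last two estimates, the probability that $\sigma$ is caused by an exceptional period or by either threshold vanishes. In every other case, $T\le N$ requires the groups of players $1$ and $2$ to meet in a period $t+1$ with $t<\sigma$. By Lemma 1, this has probability at most $2Ne^{L^*}/n\le2A\tau$, which also vanishes. $\square$

### C. Proof of Theorem 2

**Lower bound.** Condition on the random draws. Run player $1$ alone, and separately run the other $k-1$ players without her. The actual process agrees with these two runs until she first meets someone. In any period of the separate runs, her location is uniform and independent of the other players' locations. Hence $\mathrm P(T\le t)\le(k-1)t/n$. Summing $\mathrm P(T>t)$ over $t\ge0$ gives $\mathrm E[T]\ge n/(2(k-1))$.

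**Upper bound.** The players repeat the following round with independent draws.

1. Each player becomes a host with probability $1/2$ and waits at a uniformly random location. The others are visitors, who move uniformly at random for $\lceil100n/k\rceil$ periods. Join each visitor by an edge to every host she meets.
2. In each of $k$ blocks of $k$ periods, every visitor calls on all her hosts. Information advances along every edge in each block. Afterward, each player knows the members of her connected component and their relative labelings.
3. If a component has more than $k/2$ players, its members divide the locations among themselves and visit them all in $\lceil2n/k\rceil$ periods. Everyone else stands still. The searchers agree on a meeting place and give it to each player they find. All go there in the next period.

A round takes $(102/k+o_n(1))n$ periods. It succeeds if some component has more than $k/2$ players.

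With probability tending to one as $k\to\infty$, there are at least $0.4k$ hosts and at least $0.4k$ visitors. Given the roles, the edges become independent as $n\to\infty$, and each is absent with probability $e^{-100/k}$.

If no component has more than $k/2$ players, some union $S$ of components has between $k/4$ and $3k/4$ players. Let $x$ and $y$ be the fractions of the hosts and of the visitors that lie in $S$. Then $\max(x,y)\ge1/4$ and $\min(x,y)\le3/4$. The number of host–visitor pairs separated by $S$ is thus at least

$$0.16k^2\big(x(1-y)+y(1-x)\big)\ge k^2/100 .$$

None of these pairs can be an edge. By a union bound over $S$, this has limiting probability at most $2^ke^{-k}$. A round therefore succeeds with probability tending to one, and $\overline\rho_{\rm free}(k)\le103/k$ for large $k$. $\square$
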